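# The discrete homotopy hypothesis beyond $n$-types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carranza and Kapulkin proved that the nerve functor from undirected graphs to spaces becomes an equivalence after inverting $n$-equivalences. We extend this to every Bousfield localization that changes at least one fundamental groupoid. These include the plus construction and all homology localizations. They also include a localization that inverts only weak equivalences between countable graphs and recovers the full, untruncated mapping spaces between their nerves. Without localizing, we show that a finite complex has finite graph models that retain its homology in all degrees, and its rational homotopy groups if it is simply connected.

## 1. Introduction

A *graph* is a set with a reflexive symmetric relation, and graph maps preserve the relation. Let $Q^n$ be the $n$-cube graph. The *nerve* $NG=N_1G$ is the cubical set of graph maps $Q^n\to G$. Its homotopy groups are the discrete homotopy groups $A_n(G)$ ([CK24]; see also [EIXYZ]), and its homology is the discrete cubical homology of $G$.

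The *discrete homotopy hypothesis* asserts that $N$ identifies graphs, localized at weak equivalences, with the $\infty$-category $\mathcal S$ of spaces.

### Previous results

* Kapulkin and Mavinkurve [KM] proved the hypothesis after inverting $1$-equivalences.
* Carranza and Kapulkin [CK26] proved it after inverting $n$-equivalences, for each finite $n$. These are the maps inducing isomorphisms on $\pi_k$ for $k\le n$.
* Wille [Wi] constructed Eilenberg–MacLane graphs and partial Postnikov systems, and realized every sequence of homotopy groups.
* Eldridge, Ivanov, Xu, Yau and Zhang [EIXYZ] proved the analogous hypothesis for *directed* graphs. Their argument uses the directions to control pushouts.

To my knowledge, [CK26] is the strongest equivalence known for undirected graphs. It discards all information above degree $n$.

### New results

A class $\mathcal W$ of maps in $\mathcal S$ is *strongly saturated* if it satisfies two-out-of-three and is closed under cobase change and under colimits in the arrow category [Lu, §5.5.4]. Such a class contains the equivalences and is closed under retracts. The equivalences of any left Bousfield localization form such a class. We say that a cubical map $f$, or a graph map $g$, lies in $\mathcal W$ if $|f|$, or $|Ng|$, does. All localizations below are $\infty$-categorical.

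**Theorem A.** *Let $\mathcal W$ be strongly saturated. Suppose that either*

1. *$\mathcal W$ contains all $n$-equivalences for some $n$, or*
2. *$\mathcal W$ contains at least one map that is not a $1$-equivalence.*

*Then the nerve induces an equivalence*
$$\mathsf{Graph}[\mathcal W^{-1}]\simeq\mathcal S[\mathcal W^{-1}].$$
*The inverse is induced by an explicit functor from cubical sets to graphs.*

Case 1 is the theorem of [CK26], and we obtain it along the way. Case 2 is new. It allows us to keep every higher homotopy group.

Fix an infinite cardinal $\kappa$. Call a space or graph *$\kappa$-tame* if all its fundamental groups have cardinality at most $\kappa$. Every countable graph and every simply connected space is $\kappa$-tame.

**Corollary B.** *There is a strongly saturated class $\mathcal W_\kappa$ with the following properties.*

1. *A map between $\kappa$-tame graphs lies in $\mathcal W_\kappa$ if and only if it is a weak equivalence.*
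2. *For every graph $G$ and every $\kappa$-tame graph $H$,*
$$\operatorname{Map}_{\mathsf{Graph}[\mathcal W_\kappa^{-1}]}(G,H)\simeq\operatorname{Map}(|NG|,|NH|).$$
3. *The $\infty$-category of all $\kappa$-tame spaces embeds fully faithfully in $\mathsf{Graph}[\mathcal W_\kappa^{-1}]$.*

**Corollary C.** *The nerve is an equivalence after each of the following localizations.*

1. *Quillen's plus construction.*
2. *Localization at any homology theory. In particular, graphs localized at discrete homology isomorphisms are equivalent to $H\mathbb Z$-local spaces, which include all simply connected spaces.*
3. *Nullification of $B\mathbb Z/p$. Here the local spaces include all finite-dimensional CW complexes.*

The last result involves no localization. For finite complexes it strengthens the realization theorem of [CK26], which gives only the $n$-equivalence.

**Theorem D.** *For every finite simplicial complex $K$ and every $n\ge1$, there are a finite graph $G$ and an $n$-equivalence $K\to|NG|$ that is split injective on integral homology in all degrees. If $K$ is simply connected, then*
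$$\pi_k(K)\otimes\mathbb Q\longrightarrow A_k(G)\otimes\mathbb Q$$
*is injective for every $k\ge2$.*

Taking $K=S^2\vee S^2$ gives a single finite graph whose groups $A_k$ are infinite for all $k\ge2$, with ranks growing at least exponentially. For a different way to produce nonzero discrete homology classes, see [JB].

### What is not proved

The full discrete homotopy hypothesis is the case where $\mathcal W$ consists only of equivalences, and it is not settled here. The inverse functor in case 2 produces graphs with aspherical nerves, which represent the desired spaces only after localization. In particular, we do not construct a graph whose nerve is $S^2$.

### Method and credit

Case 2 follows the philosophy of Kan and Thurston [KT]. Their theorem, combined with [Wi], already realizes the homology of any space by a graph. An equivalence of homotopy theories needs more, and we supply it by constructing a natural resolution of each graph $G$ that maps to $G$ *by a graph map*.

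The resolution is a branched cover that is nonpositively curved in Gromov's sense. The construction is inspired by Leary's metric Kan–Thurston theorem [Le] and by Leary and Nucinkis [LN]. It also uses the familiar device of splitting a long logical clause into clauses of length three.

## 2. Preliminaries

We use cubical sets with connections, and the following standard facts (see [CK26, §1]).

* Cubical sets, with the weak equivalences detected by geometric realization, present $\mathcal S$. Monomorphisms are cofibrations.
* Every cubical set is built by attaching cubes $\square^n$ along their boundaries.
* Realization preserves colimits and takes the geometric product $\otimes$ to the product of spaces.
* There is a natural map $NG\otimes NH\to N(G\mathbin\square H)$, where $G\mathbin\square H$ is the box product.

Call graph maps $f,g$ *adjacent* if $f(v)\sim g(v)$ for every $v$. By the last fact, adjacent maps induce homotopic maps of nerves. Also, $N$ preserves intersections and directed unions of subgraphs.

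**Lemma 2.1.** *Let $\mathcal W$ be strongly saturated. Suppose there are functors $T:\mathsf{cSet}\to\mathsf{Graph}$ and $M:\mathsf{cSet}\to\mathsf{cSet}$, and natural maps*
$$NT(X)\xleftarrow{\ a\ }M(X)\xrightarrow{\ b\ }X,\qquad t:T(NG)\to G.$$
*Suppose that $a,b\in\mathcal W$, and that $Nt\circ a=b$ when $X=NG$. Then $N$ and $T$ induce inverse equivalences between $\mathsf{Graph}[\mathcal W^{-1}]$ and $\mathsf{cSet}[\mathcal W^{-1}]\simeq\mathcal S[\mathcal W^{-1}]$.*

*Proof.* By two-out-of-three, $T$ preserves $\mathcal W$ and $t\in\mathcal W$. So both functors descend to the localizations, where $ba^{-1}$ and $t$ are natural equivalences $NT\simeq\mathrm{id}$ and $TN\simeq\mathrm{id}$. ∎

**Lemma 2.2.** *Let a group $\Pi$ act on a graph $H$ so that each $g\ne1$ moves every vertex a distance at least $5$. Then $(NH)/\Pi\cong N(H/\Pi)$.*

*Proof.* Distinct vertices in the closed neighbourhood of a vertex lie in distinct orbits. So a walk in $H/\Pi$ lifts uniquely once its starting point is lifted. A closed walk of length at most $4$ lifts to a walk whose ends lie in one orbit, at distance at most $4$. The lift is therefore closed.

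Every closed walk in $Q^n$ can be contracted across square faces and backtracks. Hence every map $Q^n\to H/\Pi$ lifts to $H$, uniquely up to the action of $\Pi$. ∎

### Subcomplexes of products of trees

Regard a tree with directed edges as a one-dimensional cubical set. Given such trees $R_0,R_1,\dots$ with base vertices, form the restricted product
$$\bigotimes_iR_i=\bigcup_k R_0\otimes\dots\otimes R_k.$$
Its points are the sequences $(y_i)$ in which almost every $y_i$ is the base vertex. Its cells are products of vertices and edges. We describe subcomplexes by conditions on points.

For a subcomplex $Y$, let $Y^{(1)}$ be its $1$-skeleton, viewed as an undirected graph. There is a natural map
$$\eta:Y\to N(Y^{(1)}).$$
Composition with $\eta$ identifies graph maps $Y^{(1)}\to G$ with cubical maps $Y\to NG$.

A subcomplex is *full* if it contains every cell whose vertices it contains. Call $Y$ *binary* if it is defined by conditions $(y_i,y_j)\in Y_{ij}$ for $i<j$, where each $Y_{ij}\subseteq R_i\times R_j$ is a full subcomplex. A binary complex is full.

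**Lemma 2.3.** *If $Y$ is binary, then $\eta:Y\to N(Y^{(1)})$ is a weak equivalence.*

*Proof.* Intersecting with products of finite subtrees exhibits $Y$ as a directed union of finite binary complexes. So we may assume that $Y$ is finite.

Each defining condition involves only two coordinates. Hence edges of $Y$ at a vertex span a cube of $Y$ whenever they pairwise span squares of $Y$. Thus all vertex links are flag complexes. Let $Y_0$ be a component of $Y$, with fundamental group $\pi$. By Gromov's link condition and the Cartan–Hadamard theorem [BH, II.5.20 and II.4.1], its universal cover $\widetilde Y$ is a CAT(0) cube complex. In particular, $\widetilde Y$ is contractible.

A closed walk of length at most $4$ in a product of trees either reduces by backtracking or goes around a square. Since $Y$ is full, every such walk in $Y$ is null-homotopic. So Lemma 2.2 applies to the deck action, and
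$$N(Y_0^{(1)})=N(\widetilde Y^{(1)})/\pi.$$
The map $\widetilde Y\to N(\widetilde Y^{(1)})$ is an equivariant map of free $\pi$-complexes. It therefore suffices to show that its target is contractible.

We use the standard theory of hyperplanes [Sa]. The complex $\widetilde Y$ is the directed union of its finite convex subcomplexes. Let $C$ be one with more than one vertex, and let $H$ be a minimal half-space of $C$. Every vertex of $H$ lies in the carrier of the hyperplane bounding $H$. Otherwise a second hyperplane would separate that vertex from the carrier and cut off a smaller half-space.

The carrier is therefore $H\times[0,1]$. Pushing $H$ across it defines a graph map $C^{(1)}\to C^{(1)}$ adjacent to the identity. This map retracts onto the complementary half-space, which is a smaller convex subcomplex. By induction, $N(C^{(1)})$ is contractible. Hence so is $N(\widetilde Y^{(1)})$. ∎

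## 3. A functorial cube complex over a cubical set

A *weighted poset* is a poset $P$ with a strictly increasing rank function $P\to\mathbb N$ and a length function $\ell:P\to\{1,2,\dots\}$.

For $c\in\mathbb N$, let $R_c$ be the tree with root $o$ and one leg of length $\ell(p)$ for each $p$ of rank $c$. Direct its edges away from $o$, and take $o$ as base vertex. Call the far ends of the legs *tips*.

For a point $x=(x^c)\in\bigotimes_cR_c$ and an element $p$ of rank $c$, put $x_p=\operatorname{dist}(o,x^c)$ if $x^c$ lies on leg $p$, and $x_p=0$ otherwise. Define
$$D(P)=\bigl\{x:\ \{p:x_p>0\}\text{ is a chain, and some }x^c\text{ is a tip}\bigr\}.$$

A cell satisfies the first condition exactly when its vertex farthest from the roots does. It satisfies the second exactly when its vertex nearest the roots does. So $D(P)$ is a full subcomplex. Normalizing the numbers $x_p/\ell(p)$ to have sum $1$ gives a homeomorphism from $D(P)$ to the order complex of $P$.

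The next lemma uses the small-cube argument of [BGJW1] and [CK26].

**Lemma 3.1.** *If $\ell\ge n+2$ everywhere, then $\eta:D(P)\to N(D(P)^{(1)})$ is an $n$-equivalence.*

*Proof.* The subcomplexes $U_p=\{x\in D(P):x_p\ge1\}$ cover $D(P)$. A finite intersection $U=U_{p_0}\cap\dots\cap U_{p_k}$ is empty unless the $p_i$ form a chain. In that case $U$ is contractible: first raise each $x_{p_i}$ to $\ell(p_i)$, then lower all other coordinates to $0$.

On any finite subgraph of $U^{(1)}$, the same contraction can be performed by finitely many adjacent maps into $U^{(1)}$. Use $x_{p_i}\mapsto\max(x_{p_i},j)$ and then $x_q\mapsto\min(x_q,j)$, changing $j$ by one at each step. Hence $N(U^{(1)})$ is contractible too. Comparing the two covers shows that
$$D(P)\to\bigcup_pN(U_p^{(1)})$$
is a weak equivalence.

Now consider a graph map $Q^k\to D(P)^{(1)}$ with $k\le n+1$. For some $p$, the image of the origin has $x_p=\ell(p)\ge n+2$. So the whole image lies in $U_p^{(1)}$. Thus the displayed union contains the $(n+1)$-skeleton of $N(D(P)^{(1)})$. ∎

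### The poset of a cubical set

Let $X$ be a cubical set, and let $\square/X$ be the category of cubes $\square^d\to X$. Following a standard subdivision construction (compare [Lu, §4.2.3]), let $P(X)$ consist of the pairs $p=(J,\phi)$, where $J\subset\mathbb N$ is finite and nonempty and $\phi:(J,\le)\to\square/X$ is a functor. Order these pairs by restriction, and give $p$ rank $|J|-1$.

Write $\sigma_p:\square^{d(p)}\to X$ for $\phi(\max J)$. A relation $p\le q$ determines a map $\alpha_{qp}:\square^{d(p)}\to\square^{d(q)}$, and
$$\alpha_{rq}\alpha_{qp}=\alpha_{rp},\qquad\sigma_q\alpha_{qp}=\sigma_p.$$

Fix $m\ge1$. Put $\ell(p)=d(p)+m$ and $D_m(X)=D(P(X))$. A cubical map induces a map of posets preserving rank and length, so $D_m$ is a functor.

We next construct a natural cubical map $\varepsilon:D_m(X)\to X$. Let $L_p$ be the directed path of length $\ell(p)$, and write $d=d(p)$. There is a cubical map
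$$h_p:\square^d\otimes L_p\to\square^d$$
such that $h_p(-,j)$ replaces the last $\min(j,d)$ coordinates by $1$. Over the $j$-th edge of $L_p$, for $j\le d$, it is
$$(y_1,\dots,y_d,s)\mapsto(y_1,\dots,y_{d-j},\max(y_{d-j+1},s),1,\dots,1).$$
This is a composite of degeneracies, a connection and faces. Over later edges $h_p$ is constant. Thus $h_p(-,0)$ is the identity, and $h_p(-,\ell(p))$ is constant at $\mathbf 1=(1,\dots,1)$.

For a chain $p_0<\dots<p_k$, define maps $g_i:L_{p_0}\otimes\dots\otimes L_{p_i}\to\square^{d(p_i)}$ by
$$g_0=\mathbf 1,\qquad g_i=h_{p_i}\circ(\alpha_{p_ip_{i-1}}g_{i-1}\otimes\mathrm{id}).$$
On the part of $D_m(X)$ inside $L_{p_0}\otimes\dots\otimes L_{p_k}$, set $\varepsilon=\sigma_{p_k}g_k$.

To see that this is well defined, take a cell of $D_m(X)$ on which $x_{p_i}=0$. We check that deleting $p_i$ from the chain does not change $\varepsilon$ on that cell.

* If $i>0$, this follows from $h_{p_i}(-,0)=\mathrm{id}$ and the identities for $\alpha$ and $\sigma$.
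* If $i=0$, then some $j\ge1$ has $x_{p_j}=\ell(p_j)$ on the whole cell. Both recursions give the constant $\mathbf 1$ at $p_j$, and they agree from then on.

**Lemma 3.2.** *The natural map $\varepsilon:D_m(X)\to X$ is a weak equivalence.*

*Proof.* A chain in $P(X)$ with top element $p$ is specified by its image in $P(\square^0)$ together with an arbitrary cube $\sigma_p\in X_{d(p)}$. Consequently, naturally in $X$,
$$D_m(X)_k=\coprod_{e\in D_m(\square^0)_k}X_{d(e)},$$
where $d(e)$ is the value of $d$ at the top of the smallest chain supporting $e$. So $D_m$ preserves colimits and monomorphisms. By skeletal induction and the gluing lemma, it suffices to treat $X=\square^n$. That is, we must show that $P(\square^n)$ is contractible.

Given a finite subposet, choose $j$ larger than every integer occurring in it. Extend each $p=(J,\phi)$ to $p^+$ on $J\cup\{j\}$ by sending $j$ to the terminal object of $\square/\square^n$. The map $p\mapsto p^+$ is monotone, and
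$$p\le p^+\ge(\{j\},\mathrm{id}).$$
So the inclusion of every finite subposet is null-homotopic. ∎

**Proof of Theorem A, case 1.** Apply Lemma 2.1 with $M=D_{n+2}$, $T(X)=D_{n+2}(X)^{(1)}$, $a=\eta$ and $b=\varepsilon$. Take $t$ to be the graph map corresponding to $\varepsilon$. Lemmas 3.1 and 3.2 verify the hypotheses. ∎

## 4. A branched cover

Write $D(X)=D_1(X)$. This complex need not be binary, because the condition "some $x^c$ is a tip" involves all coordinates. We replace that condition by binary ones, at the cost of introducing a group action.

Fix a group $\Gamma$ and an element $\gamma\ne1$. Let $S$ be the star with centre $o$ and one outward edge for each element of $\Gamma$. A point $s\in S$ has a height $|s|\in[0,1]$ and, if $s\ne o$, a label $\lambda(s)\in\Gamma$.

Let $\widehat Z\subset S^3$ consist of the triples $(u,v,w)$ satisfying
$$\lambda(u)=\lambda(v),\qquad\lambda(v)=\lambda(w),\qquad\lambda(w)=\lambda(u)\gamma,$$
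where each equation is imposed only when both sides are defined. Since $\gamma\ne1$, at least one of $u,v,w$ equals $o$.

The group $\Gamma$ acts on $\widehat Z$ by left multiplication of labels. It fixes $(o,o,o)$ and acts freely elsewhere. Taking heights identifies the quotient with the disc
$$Z=\{(u,v,w)\in[0,1]^3:uvw=0\}.$$
This disc has three sides
$$A=\{u=1\},\qquad B=\{v=1\},\qquad C=\{w=1\}.$$
Each side is an arc, any two meet in one point, and $A\cap B\cap C=\varnothing$.

Let $s_1$ be the tip of $S$ labelled by the identity. Consider the restricted product
$$\bigotimes_{c\in\mathbb N}(R_c\otimes S\otimes S\otimes S),$$
with coordinates $(x^c,u_c,v_c,w_c)$ and base vertices $(o,o,s_1,s_1)$. Define $Y(X)$ inside it by the following conditions.

* **(a)** The set $\{p:x_p>0\}$ is a chain in $P(X)$.
* **(b)** For every $c$, $(u_c,v_c,w_c)\in\widehat Z$.
* **(c)** For every $c$, either $x^c$ is a tip or $|v_c|=1$.
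* **(d)** We have $|u_0|=1$, and for every $c$, either $|w_c|=1$ or $|u_{c+1}|=1$.

Each of these is a conjunction of conditions on at most two tree coordinates. The resulting subcomplexes are full: a cell is tested for (a) and (b) at its vertex farthest from the roots, and for (c) and (d) at its vertex nearest the roots. So **$Y(X)$ is binary**. It is functorial in $X$.

At every point of $Y(X)$, some $x^c$ is a tip. Otherwise $|v_c|=1$ for all $c$. Then $|u_0|=1$ forces $w_0=o$, which forces $|u_1|=1$, and so on. This contradicts $u_c=o$ for large $c$. So forgetting the auxiliary coordinates gives a natural cubical map
$$\rho:Y(X)\to D(X).$$

Let $\Pi=\bigoplus_{c\in\mathbb N}\Gamma$ be the group of finitely supported sequences in $\Gamma$. It acts on $Y(X)$, with the $c$-th factor acting on $(u_c,v_c,w_c)$, and $\rho$ is invariant. This makes $|Y(X)|$ a $\Pi$-CW complex in which every stabilizer is a finite power $\Gamma^k$. The quotient $Y(X)/\Pi$ is defined by the same conditions (a)–(d), with $S$ replaced by $[0,1]$ and $\widehat Z$ by $Z$.

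**Lemma 4.1.** *The induced map $\bar\rho:Y(X)/\Pi\to D(X)$ is a weak equivalence.*

*Proof.* Let $e$ be an open cell of $D(X)$. The set $I=\{c:x^c\text{ is a tip}\}$ is constant on $e$, finite and nonempty. Put $Z_c=Z$ for $c\in I$, and $Z_c=B$ otherwise. Then $\bar\rho^{-1}(e)=e\times F_I$, where $F_I$ consists of the sequences $z_c\in Z_c$ such that

* $z_0\in A$;
* for each $c$, either $z_c\in C$ or $z_{c+1}\in A$;
* $z_c$ is the point $B\cap C$ for all large $c$.

Passing to a face of $e$ can only enlarge $I$. So the preimage of each skeleton of $D(X)$ is obtained from the preimage of the preceding one by attaching the spaces $\bar e\times F_I$ along $\partial e\times F_I$. By the gluing lemma, it suffices to show that $F_I$ is contractible.

Let $V_c\subseteq Z_0\times\dots\times Z_c$ be defined by $z_0\in A$ and by the conditions "$z_i\in C$ or $z_{i+1}\in A$" for $i<c$. Let $V'_c\subseteq V_c$ be the part where $z_c\in C$. With $V_{-1}$ a point and $V'_{-1}=\varnothing$, we have
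$$V_c=\bigl(V_{c-1}\times(Z_c\cap A)\bigr)\cup\bigl(V'_{c-1}\times Z_c\bigr),$$
$$V'_c=\bigl(V_{c-1}\times(Z_c\cap A\cap C)\bigr)\cup\bigl(V'_{c-1}\times(Z_c\cap C)\bigr).$$

Both expressions have the form $(V\times K')\cup(V'\times K)$ for CW pairs $(V,V')$ and $(K,K')$, with the two pieces meeting in $V'\times K'$. Suppose that $V$ and $K$ are contractible, and that each of $V'$ and $K'$ is empty or contractible. Then this union is empty if both $V'$ and $K'$ are empty, and is contractible otherwise.

The spaces $Z_c$, $Z_c\cap A$ and $Z_c\cap C$ are always contractible. The space $Z_c\cap A\cap C$ is a point if $c\in I$, and is empty otherwise. By induction, every $V_c$ is contractible, while $V'_c$ is empty for $c<\min I$ and contractible for $c\ge\min I$.

Finally, $F_I$ is the increasing union of the $V'_c$, extended by the point $B\cap C$ in later coordinates. So $F_I$ is contractible. ∎

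**Proposition 4.2.** *The conclusion of Theorem A holds whenever $\mathcal W$ contains $B\Gamma\to *$ for some nontrivial discrete group $\Gamma$.*

*Proof.* Let $E$ be the fivefold box power of the complete graph on the set $\Pi$, with the diagonal left action. (Compare the Milnor-type construction in [Wi].) Every $g\ne1$ moves every vertex of $E$ a distance exactly $5$.

Setting the five coordinates equal to $1$, one at a time, joins the identity of $E$ to a constant map through adjacent maps. So $H\mathbin\square E\to H$ is a weak equivalence for every graph $H$. In particular, $|NE|$ is a contractible free $\Pi$-CW complex. Define
$$T(X)=\bigl(Y(X)^{(1)}\mathbin\square E\bigr)/\Pi,\qquad M(X)=\bigl(Y(X)\otimes NE\bigr)/\Pi.$$
We construct the three maps required by Lemma 2.1. Write $Y=Y(X)$.

*The map $a$.* The natural equivariant map
$$Y\otimes NE\to N(Y^{(1)}\mathbin\square E)$$
lies over $\eta:Y\to N(Y^{(1)})$. Both projections are weak equivalences, and so is $\eta$ by Lemma 2.3. Hence the displayed map is a weak equivalence. Since $\Pi$ acts freely on both sides, it induces a weak equivalence of quotients. By Lemma 2.2, this is a natural weak equivalence $a:M(X)\to NT(X)$.

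*The map $b$.* Let $b$ be the composite
$$M(X)\longrightarrow Y/\Pi\xrightarrow{\ \bar\rho\ }D(X)\xrightarrow{\ \varepsilon\ }X.$$
The last two maps are weak equivalences, by Lemmas 4.1 and 3.2. The first realizes to the map from the Borel construction $|Y|_{h\Pi}$ to the orbit space $|Y|/\Pi$.

For any space $U$, the projection $B\Gamma\times U\to U$ is a colimit of copies of $B\Gamma\to *$, so it lies in $\mathcal W$. By iteration, so does $B\Gamma^k\times U\to U$.

An orbit of $j$-cells of $Y$ with stabilizer $\Gamma^k$ contributes a copy of $B\Gamma^k\times[0,1]^j$ to the Borel construction, attached along $B\Gamma^k\times\partial[0,1]^j$. It contributes a single $j$-cell to the orbit space. Closure of $\mathcal W$ under colimits now shows, by induction on skeleta, that $|Y|_{h\Pi}\to|Y|/\Pi$ lies in $\mathcal W$. Thus $b\in\mathcal W$.

*The map $t$.* For $X=NG$, the invariant cubical map $\varepsilon\rho:Y\to NG$ corresponds to an invariant graph map $Y^{(1)}\to G$. Precomposing with the projection and passing to the quotient gives a natural graph map $t:T(NG)\to G$. By construction, $Nt\circ a=b$.

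Lemma 2.1 now applies. ∎

## 5. Proof of Theorem A and its corollaries

Every group embeds in a nontrivial algebraically closed group [Sc]. Such groups are simple [Ne] and integrally acyclic [BDH]. Thus **every group embeds in a nontrivial simple acyclic group.**

We also use the following consequence of obstruction theory.

$(*)$ If $\Gamma$ is acyclic, the space of pointed maps $B\Gamma\to U$ that are trivial on $\pi_1$ is weakly contractible.

Indeed, such maps lift uniquely to the universal cover of the base component of $U$. All the resulting obstruction groups are reduced cohomology groups of $B\Gamma$ with constant coefficients, and these vanish.

**Lemma 5.1.** *If a strongly saturated class $\mathcal W$ contains a map that is not a $1$-equivalence, then it contains $B\Gamma\to *$ for some nontrivial group $\Gamma$.*

*Proof.* Let $f:U\to V$ be such a map. We first arrange that $f$ is not injective on some fundamental group.

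If all homotopy fibres of $f$ are nonempty and connected, then $f$ is bijective on $\pi_0$ and surjective on every $\pi_1$. So it already fails to be injective on some $\pi_1$.

Otherwise consider the codiagonal $\nabla f:V\sqcup_UV\to V$. It has a section that is a cobase change of $f$, so $\nabla f\in\mathcal W$. Its homotopy fibres are the unreduced suspensions of those of $f$. Applying $\nabla$ once to a map with a disconnected fibre, or twice to a map with an empty fibre, produces a fibre with nontrivial fundamental group. Because the resulting map has a section, that group injects into the kernel on $\pi_1$.

We may therefore assume that $f$ kills an element $g\ne1$ of some $\pi_1(U,u)$. Embed this group in a simple acyclic group $\Gamma$. The embedding gives a map $U\to B\Gamma$, taken to be constant on the other components. Pushing out $f$ along it gives a map $j:B\Gamma\to V'$ in $\mathcal W$.

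The map $j$ kills $g$, so it is trivial on $\pi_1$ by simplicity. By $(*)$ it is null-homotopic. Hence $B\Gamma\to *$ is a retract of $j$ in the arrow category, and lies in $\mathcal W$. ∎

**Proof of Theorem A, case 2.** Combine Lemma 5.1 and Proposition 4.2. ∎

**Proof of Corollary B.** Choose a simple acyclic group $\Gamma$ with $|\Gamma|>\kappa$. Let $\mathcal W_\kappa$ be the strongly saturated class generated by $B\Gamma\to *$. Then $\mathcal S[\mathcal W_\kappa^{-1}]$ is the reflective subcategory of $B\Gamma$-null spaces [Lu, §5.5.4]. These are the spaces $U$ for which $\operatorname{Map}_*(B\Gamma,U)$ is contractible at every base point.

Every homomorphism from $\Gamma$ to a group of cardinality at most $\kappa$ is trivial. By $(*)$, every $\kappa$-tame space is therefore local.

A local equivalence between local spaces is an equivalence, which proves (1). Localization does not change mapping spaces into a local space. Together with Theorem A, this proves (2) and (3). ∎

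**Proof of Corollary C.** The plus construction and homology localizations are Bousfield localizations [BC, Bo]. They invert $B\Gamma\to *$ for every acyclic group $\Gamma$. The third localization inverts $B\mathbb Z/p\to *$. So Proposition 4.2 applies in each case.

Simply connected spaces are $H\mathbb Z$-local [Bo]. Finite-dimensional CW complexes are $B\mathbb Z/p$-null by Miller's theorem [Mi]. ∎

## 6. Proof of Theorem D

Let $P$ be the face poset of $K$, ranked by dimension, with $\ell\equiv n+2$. Put $D=D(P)$ and $G=D^{(1)}$. Then $D\cong K$, the graph $G$ is finite, and $\eta:D\to NG$ is an $n$-equivalence by Lemma 3.1.

A finite rooted tree is a full subcomplex of a cube: send each vertex to the indicator function of the set of edges joining it to the root. So $D$ is a full subcomplex of some cube $[0,1]^r$.

Let $C^*(NG)$ be the integral cubical cochains that vanish on cubes independent of some coordinate. Let $C^*_{\rm cell}(D)$ be the cellular cochains of $D$. Both are differential graded algebras (dgas) under Serre's cubical cup product. Each receives a natural dga quasi-isomorphism from the singular cubical cochains of the corresponding space; see [BGJW2] for the treatment of connections.

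We will construct a dga map $\mathcal A_D\to C^*(NG)$ such that the composite
$$\mathcal A_D\longrightarrow C^*(NG)\xrightarrow{\ \eta^*\ }C^*_{\rm cell}(D)\tag{6.1}$$
is a quasi-isomorphism. As in the path cohomology of Grigor'yan, Lin, Muranov and Yau, we use cochains generated by functions on the vertices.

**The algebra.** Let $\Lambda$ be the free dga on one idempotent $\tau$ of degree $0$. Put $e_1=\tau$ and $e_0=1-\tau$. Differentiating $\tau^2=\tau$ gives
$$e_i\,d\tau=d\tau\,e_{1-i}.$$
The elements $e_i(d\tau)^k$, for $i\in\{0,1\}$ and $k\ge0$, form a basis of $\Lambda$. Their differentials are $(-1)^{i+1}(d\tau)^{k+1}$. So $H^*(\Lambda)=\mathbb Z$, concentrated in degree $0$.

To a basis monomial $\mu=\mu_1\otimes\dots\otimes\mu_r$ of $\Lambda^{\otimes r}$, associate a face $F(\mu)$ of $[0,1]^r$. Its $j$-th factor is $\{i\}$ if $\mu_j=e_i$, and is $[0,1]$ if $\mu_j$ has positive degree. Multiplication and differentiation can only enlarge this face. So for any subcomplex $D'$ of the cube, the monomials with $F(\mu)\not\subseteq D'$ span a differential ideal. Let $\mathcal A_{D'}$ be the quotient by this ideal.

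Sending the generators $\tau_j$ to the coordinate functions gives a dga map $\mathcal A_{D'}\to C^*_{\rm cell}(D')$. It is a quasi-isomorphism when $D'$ is a single face. Both sides have Mayer–Vietoris short exact sequences for unions of subcomplexes. By induction, the map is a quasi-isomorphism for every $D'$.

**The map to $C^*(NG)$.** Now regard the coordinate functions $\tau_j$ as $0$-cochains on $NG$. They are commuting idempotents. On a $1$-cube from $y$ to $y'$,
$$(d\tau_k\,\tau_j-\tau_j\,d\tau_k)(y,y')=(y'_k-y_k)(y'_j-y_j).$$
For $j\ne k$ this is zero, because an edge of $G$ changes at most one coordinate. Differentiating shows that $d\tau_j$ and $d\tau_k$ anticommute. We therefore obtain a dga map $\Lambda^{\otimes r}\to C^*(NG)$.

Suppose that $F(\mu)\not\subseteq D$. By fullness, $F(\mu)$ has a vertex $y\notin D$. Every positive-degree basis element of $\Lambda$ is a two-sided multiple of both $e_0$ and $e_1$, since
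$$e_i(d\tau)^k=d\tau\,e_{1-i}(d\tau)^{k-1}.$$
So $\mu$ is a two-sided multiple of $e_{y_1}\otimes\dots\otimes e_{y_r}$. This element maps to the indicator function of $y$, which is zero on $G$. Hence our map factors through $\mathcal A_D$, and this gives (6.1).

**Homology.** The complexes in (6.1) are finitely generated and free in each degree. Dualizing shows that $H_*(D)\to H_*(NG)$ is split injective.

**Rational homotopy.** Suppose that $K$ is simply connected. Then $|NG|$ is simply connected, because $n\ge1$, and it is of finite type. For such a space $U$, the Eilenberg–Moore theorem gives a natural isomorphism
$$H^*(\Omega U;\mathbb Q)\cong\operatorname{Tor}^{C^*(U;\mathbb Q)}(\mathbb Q,\mathbb Q).$$
Augment the algebras in (6.1) at a vertex of $D$, tensor with $\mathbb Q$, and apply $\operatorname{Tor}$. The composite becomes an isomorphism, so $H^*(\Omega|NG|;\mathbb Q)\to H^*(\Omega K;\mathbb Q)$ is surjective. Dually,
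$$H_*(\Omega K;\mathbb Q)\to H_*(\Omega|NG|;\mathbb Q)$$
is injective.

The rational Hurewicz map of $\Omega K$ is injective by the Milnor–Moore theorem [MM]. Naturality of the Hurewicz map now shows that $\pi_k(K)\otimes\mathbb Q\to A_k(G)\otimes\mathbb Q$ is injective for every $k\ge2$. ∎
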